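\documentclass[a4paper,12pt]{article}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\tY}{\widetilde{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
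\newtheorem*{theorem*}{Theorem}

\title{\bf Nested instantons, isospectral varieties\\ and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every rank and every nesting, the derived direct images of the virtual structure sheaf of the moduli space of nested instantons on the moduli space of framed sheaves on $\mathbb P^2$. They are governed by one variety, which parametrizes a sheaf together with an ordered list of some of its singular points. We prove that the normalization of this variety is Cohen--Macaulay, extending to all ranks the corresponding property of the isospectral Hilbert scheme. In rank one we obtain the Procesi bundle. This proves the polynomiality conjecture of Bonelli, Fasola and Tanzini, and a corrected form of their conjecture on modified Macdonald polynomials, now for all nestings. We also compute every cohomology group of the virtual structure sheaf in arbitrary rank.
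\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In \cite{BFT} Bonelli, Fasola and Tanzini studied the moduli space $\mathcal N(r,\bn)$ of \emph{nested instantons}, which arises from surface defects in supersymmetric gauge theory \cite{BFT0}. They identified it with a moduli space of flags of framed torsion-free sheaves on $\mathbb P^2$ and gave it an equivariant perfect obstruction theory. The purpose of this paper is to describe the resulting virtual structure sheaf. We first recall what is known and then state the results.

\paragraph{Motivations and earlier work:}
Nested Hilbert schemes with many steps are reducible \cite{RT}, so one cannot expect $\mathcal N(r,\bn)$ itself to be well behaved. Its virtual invariants are much more regular. It is conjectured in \cite{BFT} that in rank one the localization formula for the holomorphic Euler characteristic, summed over all partitions but the largest, gives polynomials, and that for steps of length one these come from modified Macdonald polynomials. Minddal \cite{Mi} recently found a closed formula for the total Euler characteristic in rank one, for the obstruction theory of \cite{BFT,GSY}. He pushes forward in $K$-theory along the map that forgets the largest subscheme. The conjectures concern the opposite map, which remembers only that subscheme.

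Macdonald polynomials enter geometry through Haiman's theorem \cite{Ha} that the isospectral Hilbert scheme is Cohen--Macaulay. Ginzburg \cite{Gi} proved the same for the normalized isospectral commuting variety, by means of a dg resolution by complete flags. The commuting scheme itself is normal and Cohen--Macaulay by Sempliner and Yang \cite{SY}. For the relation between dg flag Hilbert schemes and the Procesi bundle see \cite{GNR}. These results cover rank one, or flags which exhaust the whole ADHM vector space. They do not cover higher rank sheaves that still carry instanton charge after the flag has been removed, which is the general case.

\paragraph{Content of the paper:}
Fix $r\ge1$ and $\bn=(n_0\ge n_1\ge\dots\ge n_N)$ with $n_1\geq1$. Throughout we write
\[
n=n_0,\qquad l=n_1,\qquad k=n-l,\qquad m_i=n_i-n_{i+1}\quad(1\le i\le N,\ n_{N+1}=0),
\]
and $\fS_\bm=\fS_{m_N}\times\dots\times\fS_{m_1}\subset\fS_l$. Let $\mathcal M(r,n)$ be the moduli space of framed torsion-free sheaves of rank $r$ with $c_2=n$. A point of $\mathcal N(r,\bn)$ is a chain of framed sheaves $E\subset E_N\subset\dots\subset E_1$, with $E\in\mathcal M(r,n)$ and $E_i/E$ of length $n_i$. Let $\pi$ be the map which remembers $E$. The torus $\mathbb T=T\times(\C^*)^r$ acts on both spaces, and $q,t$ denote the characters of the coordinate functions on $\C^2$. The virtual structure sheaf is the class of a natural Koszul complex $\mathcal K_\bn$, recalled in section \ref{sec:model}.

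Let $\sing(E)$ be the zero-cycle of $E^{\vee\vee}/E$. We define the \emph{isospectral variety} as the reduced scheme
\[
\mathcal X(r,n,l)=\{(E,z_1,\dots,z_l)\in\mathcal M(r,n)\times(\C^2)^l:\ z_1+\dots+z_l\le\sing(E)\}.
\]
Let $\mathcal Y$ be its normalization and $\mathcal P$ the direct image of $\cO_{\mathcal Y}$ on $\mathcal M(r,n)$. Let $\mathsf R$ be the permutation representation $\C^l$ of $\fS_l$, on which $\mathbb T$ acts by $qt$. Our main result, proved in section \ref{sec2}, is the following.

\begin{theorem*}
For all $r$ and $\bn$, the variety $\mathcal Y$ is irreducible and Cohen--Macaulay of dimension $2rn-(r-1)l$, and there are $\mathbb T$-equivariant isomorphisms
\[
R^{-j}\pi_*\mathcal K_\bn\simeq\big(\mathcal P\otimes\Lambda^j\mathsf R\big)^{\fS_\bm},\qquad j\in\mathbb Z.
\]
In particular these sheaves vanish unless $0\le j\le l$, and in that range they are Cohen--Macaulay of codimension $(r-1)l$ in $\mathcal M(r,n)$.
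\end{theorem*}

The Cohen--Macaulay property is Haiman's for $r=1$ and follows from Ginzburg's theorem for $l=n$. For $r\ge2$ it implies that the locus of sheaves with $E^{\vee\vee}/E$ of length at least $l$ has Cohen--Macaulay normalization. We do not prove that $\mathcal X(r,n,l)$ is itself normal, as it is in rank one; no result below needs this.

The main new ingredient is proved in section \ref{sec1}. Let $X$ be the variety of pairs $(F_1\subset\dots\subset F_l\subset\C^n,\,x)$, where $\dim F_i=i$, $x\in\End\C^n$ and $xF_i\subset F_{i-1}$, and let $\cQ=\C^n/F_l$.

\begin{theorem*}
For every Schur functor $S_\lambda$ one has $H^j(X,\Omega_X^p\otimes S_\lambda\cQ)=0$ for $j>p$.
\end{theorem*}

In section \ref{sec3} we turn to virtual invariants. Let $Q_{\boldsymbol\mu,\bn}$ be the restriction of $\pi_*\cO^{\rm vir}$ to a fixed point $\boldsymbol\mu$. We show that in every rank the $Q_{\boldsymbol\mu,\bn}$ with given $n$ and $l$ are coefficients of a single symmetric function. In rank one we get

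\begin{theorem*}
For every $\bn$ and every partition $\mu$ of $n$,
\[
Q_{\mu,\bn}=\Big\langle\widetilde H_\mu(\mathbf x;q,t),\ h_k[\mathbf x]\prod_{i=1}^Nh_{m_i}[(1-qt)\mathbf x]\Big\rangle .
\]
\end{theorem*}

This settles the two conjectures of \cite{BFT}, the second after a necessary correction explained in remark \ref{rem:conj}. The rank one identity, taken by itself, is close to the vertex operator formula of \cite{CNO}; here it is the character of an isomorphism of vector bundles. Finally, theorem \ref{thm:euler} computes each cohomology group of $\mathcal K_\bn$ in each rank. Its alternating sum for $r=1$ is Minddal's formula.

\section{The nested instantons quiver and a vanishing theorem}\label{sec1}

\subsection{Stable representations and the virtual structure sheaf}\label{sec:model}

We work over $\C$. Koszul complexes are placed in degrees $\le0$. Let $\dim V=n$, $\dim W=r$ and
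\[
\mathbb X=\End(V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W)\ni(B_1,B_2,I,J).
\]
Call a point \emph{stable} if $I(W)$ generates $V$ under $B_1,B_2$; no relation is imposed. The quotient $\mathcal A$ of the stable locus by $GL(V)$ is smooth, and $\mathcal M(r,n)\subset\mathcal A$ is the zero scheme of the regular section $\Psi=[B_1,B_2]+IJ$ of $\End V$.

By \cite[\S1.1]{BFT}, a stable representation of the nested instantons quiver is a point of $\mathcal M(r,n)$ together with a $(B_1,B_2)$-invariant flag
\[
V_N\subset\dots\subset V_1\subset V_0=V,\qquad\dim V_i=n_i,\qquad J|_{V_1}=0.
\]
In terms of sheaves $V_i=H^0(E_i/E)$ for $i\geq1$. Let $\mathcal A_\bm$ parametrize points of $\mathcal A$ with such a flag. It is projective over $\mathcal A$. It is also smooth, being a free quotient of an open subset of a vector bundle over a flag variety. Let $\mathfrak p$ be the bundle of endomorphisms preserving the flag, and put $\cQ=V/V_1$. Then $\Psi$ is a section of $\mathfrak p$ with zero scheme $\mathcal N(r,\bn)$. We write $\mathcal K_\bn$ for its Koszul complex and $\mathbf N_\bm$ for the corresponding dg scheme.

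The virtual tangent bundle of this presentation is
\[
-(1-q^{-1})(1-t^{-1})\,\mathfrak p+\Hom(W,V)+(qt)^{-1}\Hom(\cQ,W).
\]
Since $\mathfrak p=\sum_{i\ge0}\End V_i-\sum_{i\ge1}\Hom(V_i,V_{i-1})$ in $K$-theory, this is the class of the deformation complex of \cite{BFT}. The virtual structure sheaf depends only on that class \cite{Th}, so $\cO^{\rm vir}=[\mathcal K_\bn]$. In rank one this presentation is used in \cite{Mi}.

\subsection{An auxiliary quiver}

Given vector spaces $A,U$ and a dimension vector $\mathbf v=(v_1,\dots,v_{l-1})$, consider diagrams
\[
A=D_0\rightleftarrows D_1\rightleftarrows\dots\rightleftarrows D_{l-1}\rightleftarrows D_l=U,\qquad f_i:D_{i-1}\to D_i,\quad g_i:D_i\to D_{i-1},
\]
with $\dim D_i=v_i$ and $f_ig_i=g_{i+1}f_{i+1}$ for $0<i<l$. We require that $A$ and $U$ together generate $D$. The quotient by $\prod_{0<i<l}GL(D_i)$ is a Nakajima variety $\fM=\fM(A,\mathbf v,U)$ of type $A_{l-1}$; for $l=1$ it is a vector space. It is smooth and symplectic, and it has a projective semismall map to an affine variety \cite[Corollary 10.11]{Na}.

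For such a map the Nakano vanishing $H^j(\fM,\Omega^p)=0$ holds when $p+j>\dim\fM$, see \cite[\S2.4]{Ka}. (By \cite{Sa}, the direct image of $\Omega^p[\dim\fM-p]$ is a graded piece of the de Rham complex of a single Hodge module, so it lies in degrees $\le0$.) The symplectic form gives $\Omega^p\simeq\Omega^{\dim\fM-p}$, and therefore
\begin{equation}\label{nakano}
H^j(\fM,\Omega^p_\fM)=0\qquad\text{for }j>p.
\end{equation}

Let $G=GL(U)$, $\mathfrak g=\End U$ and $\fB=\fM\times\mathfrak g$. For $(D,y)\in\fB$, let $D'\subset D$ be the smallest subrepresentation which contains $A$ and satisfies $yD'_l\subset D'_l$. Let $\fB^\circ$ be the open set where $D'=D$. By stability this is equivalent to $D'_l=U$. The proof of the next statement uses Teleman's method of weights on local cohomology \cite{Te}.

\begin{proposition}\label{prop:KN}
For all $A,\mathbf v,U$ and every polynomial representation $\Sigma$ of $G$,
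\[
H^j(\fB^\circ,\Omega^p_\fM\otimes\Sigma)^G=0\qquad\text{for }j>p.
\]
\end{proposition}

\begin{proof}
We use induction on $\dim U$. By \eqref{nakano} the statement holds with $\fB$ in place of $\fB^\circ$, which settles the case $U=0$. Stratify $\fB\setminus\fB^\circ$ by the dimension vector of $D'$, which is lower semicontinuous, and remove the strata one at a time in order of increasing $\dim D'$. By the long exact sequences of local cohomology it suffices to prove, for each stratum $S$, that
\begin{equation}\label{loc}
H^j_S(\Omega^p_\fM\otimes\Sigma)^G=0\qquad\text{for }j>p.
\end{equation}

\emph{The stratum.} Choose $U=U'\oplus U''$ with $\dim U'=\dim D'_l$ on $S$, so that $U''\ne0$. Let $\sigma(s)=1_{U'}\oplus s1_{U''}$, let $P\subset G$ be the stabilizer of $U'$, and let $L=GL(U')\times GL(U'')$. Superscripts $+,0,-$ will denote the parts of positive, zero and negative $\sigma$-weight. Give $S$ the reduced structure. Then $D'_l$ defines an equivariant morphism $S\to G/P$, so $S=G\times_PS_0$, where $S_0$ is the locus $D'_l=U'$. Let $\mathbf v'$ be the inner dimension vector of $D'$, and put
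\[
\fM'=\fM(A,\mathbf v',U'),\qquad\fM''=\fM(0,\mathbf v-\mathbf v',U''),\qquad Z=\fB'^{\circ}\times\fB'',
\]
where $\fB'=\fM'\times\End U'$ and $\fB''=\fM''\times\End U''$. Direct sum identifies $\fM'\times\fM''$ with an open and closed subset of $\fM^\sigma$ \cite[\S3]{Na2}. Hence $Z$ is open in $\fB^\sigma$.

A point of $S_0$ tends to $D'\oplus D/D'\in Z$ under $\sigma(s)$ as $s\to\infty$. Conversely, suppose that $(D,y)$ has a limit in $Z$. The closure of its orbit gives a filtration of $(D,y)$ whose associated graded object is the limit. Thus $D$ has a $y$-invariant subrepresentation lying in $\fB'^\circ$, and this must be $D'$. So $S_0$ is the attracting set of $Z$. By the Bia\l ynicki-Birula theorem it is smooth and is an affine bundle over $Z$, and the functions on the fibres have weights $\ge0$.

Let $\mathsf N$ be the normal bundle of $S$, and let $\mathcal T$ be the restriction to $Z$ of the tangent bundle of $\fM$. Since $\mathfrak g/\operatorname{Lie}P\simeq\mathfrak g^+$, there is an $L$-equivariant exact sequence
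\[
0\to\mathfrak g^+\to\mathcal T^+\oplus\mathfrak g^+\to\mathsf N|_Z\to0 .
\]
So $\mathsf N|_Z$ has positive weights, its rank is $c=\rk\mathcal T^+$, and $\det\mathsf N|_Z\simeq\det\mathcal T^+$.

\emph{The weights.} Let $\mathcal F$ be a $G$-equivariant bundle on $S$ such that $\mathcal F|_Z$ has weights $\ge0$. Then
\begin{equation}\label{wt0}
R\Gamma(S,\mathcal F)^G=R\Gamma\big(Z,(\mathcal F|_Z)^0\big)^L .
\end{equation}
Indeed, the left side is the $P$-cohomology of $R\Gamma(S_0,\mathcal F)$. The nonconstant functions on the fibres of $S_0\to Z$ have positive weights. So do the cochains of positive degree of the nilradical $\Hom(U'',U')$. Neither contributes to the $L$-invariants.

Now $R\Gamma_S(\Omega^p_\fM\otimes\Sigma)$ has an exhaustive filtration with graded pieces $R\Gamma(S,\mathcal F_a)[-c]$, where
\[
\mathcal F_a=\Omega^p_\fM\otimes\det\mathsf N\otimes\Sym^a\mathsf N\otimes\Sigma,\qquad a\ge0 .
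\]
The weights of $\Sigma$ are $\ge0$ because $\Sigma$ is polynomial, and $\Sigma^0$ is a polynomial representation of $GL(U')$ on which $GL(U'')$ acts trivially. The bundle $\Lambda^p\mathcal T^*\otimes\det\mathcal T^+$ also has weights $\ge0$. Its weight zero part is obtained by taking the top exterior power of $(\mathcal T^+)^*$ and no factor from $(\mathcal T^-)^*$, so it equals $\Lambda^{p-c}(\mathcal T^0)^*$. By \eqref{wt0} only $a=0$ contributes, and
\[
R\Gamma_S(\Omega^p_\fM\otimes\Sigma)^G=R\Gamma\big(\fB'^\circ\times\fB'',\ \Omega^{p-c}_{\fM'\times\fM''}\otimes\Sigma^0\big)^L[-c].
\]
Apply the K\"unneth formula, the induction hypothesis for $\fB'^\circ$, and \eqref{nakano} for $\fM''$. The right side then lies in degrees $\le(p-c)+c=p$, which is \eqref{loc}.
\end{proof}

\subsection{The vanishing theorem}

Let $\mathcal F\ell$ be the variety of flags $0=F_0\subset F_1\subset\dots\subset F_l\subset V$ with $\dim F_i=i$, and let $\cQ=V/F_l$. On it consider the bundles
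\[
\mathfrak b=\{x\in\End V:xF_i\subset F_i\ \ \forall i\},\qquad\mathfrak b_0=\{x\in\End V:xF_i\subset F_{i-1}\ \ \forall i\}.
\]
The variety $X$ of the introduction is the total space of $\mathfrak b_0$. For a representation $\Sigma$ of $GL_k$ we write $\Sigma(\cQ)$ for the associated bundle.

\begin{theorem}\label{thm:van}
If $\Sigma$ is polynomial, then $H^j(X,\Omega^p_X\otimes\Sigma(\cQ))=0$ for $j>p$.
\end{theorem}

\begin{proof}
Take $A=V$, $v_i=n-i$ and $\dim U=k$, and put $x=g_1f_1$. The relations give
\[
g_i\,(f_i\cdots f_1)=(f_{i-1}\cdots f_1)\,x .
\]
So the subrepresentation generated by $A$ consists of the images of the maps $f_i\cdots f_1$. Let $\fM^\circ\subset\fM$ be the open set where all these maps are surjective. Setting $F_i=\ker(f_i\cdots f_1)$, as in Kraft and Procesi \cite{KP}, makes $\fM^\circ$ a principal $G$-bundle over $X$, and $U$ descends to $\cQ$.

Let $\xi$ be the section of the tangent bundle of $\fM$ over $\fB$ whose value at $(D,y)$ is the infinitesimal action of $y$ at $D$. Its Koszul complex $C$ has $\Omega^p_\fM$ in degree $-p$. By proposition \ref{prop:KN}, the complex $R\Gamma(\fB^\circ,C\otimes\Sigma)^G$ lies in degrees $\le0$.

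At a zero of $\xi$, the operator $y$ extends to an endomorphism of $D$ which vanishes on $A$. It then vanishes on the subrepresentation generated by $A$, and that subrepresentation is therefore $D'$. So the zeros of $\xi$ in $\fB^\circ$ lie in the open subset $\fM^\circ\times\mathfrak g$, and we may compute the cohomology of $C$ there. On this subset $\xi$ is the tautological section of the vertical subbundle $\mathfrak g$. Hence the inclusion of the horizontal forms on $\fM^\circ$, with zero differential, into the direct image of $C$ is a quasi-isomorphism. We conclude that
\[
R\Gamma(\fB^\circ,C\otimes\Sigma)^G=\bigoplus_pR\Gamma\big(X,\Omega^p_X\otimes\Sigma(\cQ)\big)[p].\qedhere
\]
\end{proof}

Let $\mathbb Y$ be the total space over $\mathcal F\ell$ of
\[
\mathfrak b^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(\cQ,W).
\]
On $\mathbb Y$ the section $\Psi$ takes values in $\mathfrak b_0$. Let $\mathcal L$ be its Koszul complex as a section of $\mathfrak b_0$.

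\begin{corollary}\label{cor:van}
If $\Sigma$ is polynomial, then $H^j(\mathbb Y,\mathcal L\otimes\Sigma(\cQ))=0$ for $j>0$.
\end{corollary}

\begin{proof}
First let $W=0$. The total space $\widetilde X$ of $\mathfrak b$ is smooth over $\C^l$, through the eigenvalues on the lines $F_i/F_{i-1}$, and its fibre over $0$ is $X$. Grade the direct image of $\Omega^p_{\widetilde X/\C^l}\otimes\Sigma(\cQ)$ on $\mathcal F\ell$ by dilations. In each degree the filtration by powers of the ideal of $X$ is finite, and its quotients are sums of graded components of $\Omega^p_X\otimes\Sigma(\cQ)$. By theorem \ref{thm:van},
\begin{equation}\label{rel}
H^j\big(\widetilde X,\Omega^p_{\widetilde X/\C^l}\otimes\Sigma(\cQ)\big)=0\qquad\text{for }j>p.
\end{equation}
On $\widetilde X\times\End V\ni((F,B_1),B_2)$, the infinitesimal action of $B_2$ is a section of the relative tangent bundle of $\widetilde X/\C^l$. This bundle is an extension of $\End V/\mathfrak b$ by $\mathfrak b_0$. The image of the section in $\End V/\mathfrak b$ is regular with zero scheme $\mathbb Y$, and on $\mathbb Y$ the section equals $[B_2,B_1]\in\mathfrak b_0$. Its Koszul complex is therefore quasi-isomorphic to $\mathcal L$. That complex has $\Omega^p_{\widetilde X/\C^l}$ in degree $-p$, so \eqref{rel} gives the claim.

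For general $W$, give $B_1,B_2,I,J$ degree one and the equations degree two. In each degree the filtration of $\mathcal L$ by powers of the ideal of $\{J=0\}$ is finite. Its $a$-th quotient is the complex for $W=0$, tensored with the functions of $I$ and with $\Sym^a(\cQ\otimes W^*)$. The last bundle is polynomial in $\cQ$, so the first case applies.
\end{proof}

\section{Flags of framed sheaves and the isospectral variety}\label{sec2}

\subsection{Flags and commuting matrices}

This subsection is preparatory. On the variety of flags of type $\bm$ in $\C^l$, let $\mathfrak p$ be the bundle of endomorphisms preserving the flag. Let $\mathbf C_\bm$ be the dg zero locus of $[x,y]\in\mathfrak p$ in the total space of $\mathfrak p^{\oplus2}$, and let $\kappa_\bm$ be its map to $\mathfrak{gl}_l^{\oplus2}$. For complete flags the commutator is strictly triangular. Let $\mathbf C_0$ be its dg zero locus as a section of the bundle of strictly triangular matrices.

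Let $\mathfrak X$ be the normalization of the variety of commuting pairs together with an ordering of their joint eigenvalues. Ginzburg's theorem \cite[\S\S1.3--1.4]{Gi} states that $\mathfrak X$ is irreducible and Cohen--Macaulay of dimension $l^2+l$, and that
\begin{equation}\label{ginz}
\text{the derived direct image of $\cO_{\mathbf C_0}$ on $\mathfrak{gl}_l^{\oplus2}\times(\C^2)^l$ is the sheaf of algebras $\cO_{\mathfrak X}$.}
\end{equation}
Let $\mathcal R$ be the direct image of $\cO_{\mathfrak X}$ on $\mathfrak{gl}_l^{\oplus 2}$. We need the following consequence of \eqref{ginz}, obtained by the usual trace argument. For $\bm=(l)$ and $j=0$ it is the complex $\mathfrak{gl}_l$ case of \cite{SY}.

\begin{lemma}\label{lem:comm}
For all $j\in\mathbb Z$ we have $R^{-j}\kappa_{\bm*}\cO_{\mathbf C_\bm}\simeq(\mathcal R\otimes\Lambda^j\mathsf R)^{\fS_\bm}$, equivariantly for $GL_l\times T$.
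\end{lemma}

\begin{proof}
Write $\mathbf C=\mathbf C_{(1^l)}$. The diagonal entries of the equation vanish identically on complete flags. The corresponding Koszul generators span $\mathsf R$, and they filter $\cO_{\mathbf C}$ with quotients $\cO_{\mathbf C_0}\otimes\Lambda^j\mathsf R[j]$. By \eqref{ginz} the direct image of $\cO_{\mathbf C}$ has cohomology $\mathcal R\otimes\Lambda^j\mathsf R$ in degree $-j$.

Consider the proper map $\nu:\mathbf C\to\mathbf C_\bm$. Both dg schemes have virtual dimension $l^2$. The canonical bundle of the flag variety is $\det\mathfrak p$, so the virtual canonical bundle of $\mathbf C_\bm$ is $\det\mathfrak p\otimes(\det\mathfrak p)^{-2}\otimes\det\mathfrak p$. This is equivariantly trivial, and the same holds for $\mathbf C$. Grothendieck duality for dg schemes \cite[Chapter 5]{GR} thus gives an equivariant $\cO_{\mathbf C_\bm}$-linear trace, and we have maps
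\[
\cO_{\mathbf C_\bm}\longrightarrow R\nu_*\cO_{\mathbf C}\longrightarrow\cO_{\mathbf C_\bm}.
\]
Their composite is an element of $H^0(\mathbf C_\bm,\cO)$ of $T$-weight zero. The weight zero part of the Koszul complex is the structure sheaf of the flag variety, so this element is a constant.

To evaluate it, restrict to commuting pairs with $l$ distinct joint eigenvalues. The relative tangent complex of $\nu$ is the Koszul complex of $(\operatorname{ad}x,\operatorname{ad}y)$ on the tangent space to the variety of refinements of the flag, and there it is acyclic. So $\nu$ restricts to an \'etale Galois cover with group $\fS_\bm$. The underlying variety of this cover is
\[
GL_l/(\C^*)^l\times\{l\text{ distinct ordered points of }\C^2\},
\]
whose invertible functions are constant. The two trivializations therefore differ on it by a nonzero constant, and our composite is a nonzero multiple of $|\fS_\bm|$.

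It follows that $R^{-j}\kappa_{\bm*}\cO$ is a direct summand of $\mathcal R\otimes\Lambda^j\mathsf R$. Over the open set just considered it consists of the invariants of the deck group. The deck group acts there by the stated action: the $i$-th diagonal entry is the trace pairing with the $i$-th spectral projector of $(x,y)$, and the projectors are permuted. Finally, $\mathcal R$ is torsion-free on the irreducible commuting variety, so two direct summands of $\mathcal R\otimes\Lambda^j\mathsf R$ which agree on a dense open set are equal.
\end{proof}

\subsection{$\mathcal N(r,\bn)$ and the two-step space}

Restricting $B_1,B_2$ to $V_1$ maps $\mathbf N_\bm$ to the stack $[\mathbf C_\bm/GL_l]$, because $\Psi|_{V_1}$ is the commutator of the restrictions. The flag inside $V_1$, and the equations that involve it, depend only on these restrictions. Hence the map $\phi:\mathbf N_\bm\to\mathbf N_{(l)}$, which forgets $V_2,\dots,V_N$, is the base change of $\mathbf C_\bm\to\mathbf C_{(l)}$. The complex $\mathcal L$ descends to $\mathcal A_{(1^l)}$, which is the quotient of the stable part of $\mathbb Y$. It defines a dg scheme over $\mathbf N_{(l)}$, and this is the base change of $\mathbf C_0\to\mathbf C_{(l)}$. The next lemma is a standard property of Hecke correspondences.

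\begin{lemma}\label{lem:smooth}
The map $\mathbf N_{(l)}\to[\mathbf C_{(l)}/GL_l]$ is smooth.
\end{lemma}

\begin{proof}
The equations beyond the commutator on $V_1$ take values in $\Hom(\cQ,V)$. The variations which fix the restrictions to $V_1$ are $b_1,b_2\in\Hom(\cQ,V)$, $i\in\Hom(W,V)$ and $j\in\Hom(\cQ,W)$. We must show that
\[
(b_1,b_2,i,j)\longmapsto[b_1,B_2]+[B_1,b_2]+iJ+Ij\in\Hom(\cQ,V)
\]
is surjective. A map $\zeta:V\to\cQ$ orthogonal to the image intertwines $B_1,B_2$ and satisfies $\zeta I=0$. By stability $\zeta=0$.
\end{proof}

Let $\tY$ be the base change of $[\mathfrak X/GL_l]$ to the classical scheme $\mathcal N(r,(n,l))$. It is finite over that scheme and has an action of $\fS_l$. By lemma \ref{lem:smooth} it is normal, of pure dimension
\[
d=rn+rk+l=2rn-(r-1)l .
\]
Here $rn+rk$ is the virtual dimension of $\mathbf N_{(l)}$, and $l$ is the dimension of $[\mathfrak X/GL_l]$. We suppress direct images along finite maps. Flat base change applied to \eqref{ginz} and lemma \ref{lem:comm} gives
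\begin{align}
&\text{the derived direct image of $\mathcal L$ on $\mathcal A_{(l)}\times(\C^2)^l$ is $\cO_{\tY}$},\label{bc1}\\
&R^{-j}\phi_*\mathcal K_\bn\simeq\big(\cO_{\tY}\otimes\Lambda^j\mathsf R\big)^{\fS_\bm}.\label{bc2}
\end{align}
The two ends $E\subset E_1$ of the flag, together with the ordered support of $E_1/E$, define maps
\[
\mathcal M(r,n)\times(\C^2)^l\xleftarrow{\ \varpi\ }\tY\xrightarrow{\ \eta\ }\mathcal M(r,k)\times(\C^2)^l .
\]
The second is easy to handle with a tower of projective bundles, of the kind used in \cite{Ne,GNR}.

\begin{lemma}\label{lem:tower}
The natural map $\cO\to R\eta_*\cO_{\tY}$ is an isomorphism. In particular $\tY$ is irreducible.
\end{lemma}

\begin{proof}
By \eqref{bc1} it suffices to push forward $\mathcal L$, and we do so one step at a time. Use a bar for the objects attached to $(n-1,l-1)$. Passing to $\bar V=V/F_1$, and recording the eigenvalues $(z',z'')$ on $F_1$, gives a map
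\[
\tau:\mathcal A_{(1^l)}\to\bar{\mathcal A}_{(1^{l-1})}\times\C^2 .
\]
Let $\mathcal G$ be the cokernel of
\[
\bar V^*\to(\bar V^*)^{\oplus2}\oplus W^*,\qquad s\mapsto\big(s(\bar B_1-z'),\ s(\bar B_2-z''),\ s\bar I\big).
\]
This map is injective on fibres by stability, so $\mathcal G$ is a vector bundle of rank $n-1+r$. Extensions of the datum $\bar V$ by $F_1$ are classified by $\mathcal G\otimes F_1$, and an extension is stable exactly when its class is nonzero. So $\tau$ is the projective bundle of lines in $\mathcal G$, with $F_1=\cO(1)$.

From the sequence $0\to\bar V^*\otimes F_1\to\mathfrak b_0\to\tau^*\bar{\mathfrak b}_0\to0$ we see that $\tau^*\bar{\mathcal L}$ is a subcomplex of $\mathcal L$. The terms of the quotient are filtered by pulled back bundles twisted by $\cO(-a)$, with $1\le a\le n-1<\rk\mathcal G$. These have no direct images, so $R\tau_*\mathcal L=\bar{\mathcal L}\boxtimes\cO_{\C^2}$. After $l$ steps we reach the Koszul resolution of $\cO_{\mathcal M(r,k)}$. As $\mathcal M(r,k)$ is connected, the normal scheme $\tY$ is connected, hence irreducible.
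\end{proof}

\subsection{The isospectral variety}

\begin{theorem}\label{thm:main}
For all $r$ and $\bn$ the following hold.
\begin{enumerate}
\item $R^j\varpi_*\Sigma(\cQ)=0$ for $j>0$ and every polynomial representation $\Sigma$ of $GL_k$.
\item $\varpi_*\cO_{\tY}=\cO_{\mathcal Y}$, and $\mathcal Y$ is irreducible and Cohen--Macaulay of dimension $d$.
\item $R^{-j}\pi_*\mathcal K_\bn\simeq(\mathcal P\otimes\Lambda^j\mathsf R)^{\fS_\bm}$ for all $j\in\mathbb Z$, equivariantly for $\mathbb T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The map $\mathbb Y\to\mathbb X\times(\C^2)^l$ is proper with affine target. By corollary \ref{cor:van}, the direct image of $\mathcal L\otimes\Sigma(\cQ)$ lies in degrees $\le0$. Restrict to the stable locus and divide by $GL(V)$. By \eqref{bc1} and the projection formula, the resulting complex on $\mathcal A\times(\C^2)^l$ is $R\varpi_*\Sigma(\cQ)$.

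(2) The bundles $\det\mathfrak b$ and $\det\mathfrak b_0$ are both isomorphic to the canonical bundle of $\mathcal F\ell$. They therefore cancel in
\[
\omega_{\mathcal A_{(1^l)}}\otimes\det\mathfrak b_0\simeq(\det\cQ)^r\otimes(\det V)^{-r}.
\]
Moreover $\dim\mathcal A_{(1^l)}-\rk\mathfrak b_0=d$. By the self-duality of Koszul complexes, the Grothendieck dual of $\mathcal L$ is $\mathcal L\otimes(\det\cQ)^r\otimes(\det V)^{-r}[d]$. Duality commutes with proper direct images, and $\det V$ is pulled back from $\mathcal A$. So the dual of $R\varpi_*\cO$ is
\[
R\varpi_*\big((\det\cQ)^r\big)\otimes(\det V)^{-r}[d].
\]
Both $\cO$ and $(\det\cQ)^r$ are polynomial in $\cQ$. By (1), $R\varpi_*\cO$ is a sheaf and its dual is concentrated in degree $-d$. This means that $\varpi_*\cO$ is Cohen--Macaulay of dimension $d$.

A point of $\tY$ over $(E,z_1,\dots,z_l)$ gives a submodule $E_1/E\subset E^{\vee\vee}/E$ with cycle $\sum z_i$. Such a submodule exists exactly when $\sum z_i\le\sing(E)$, so the image of $\varpi$ is $\mathcal X(r,n,l)$. Consider the open subset of $\tY$ where the $z_i$ are distinct and $E_1$ is locally free at each of them. It is nonempty, hence dense by lemma \ref{lem:tower}. On it $E^{\vee\vee}/E$ has length one at each $z_i$, so $E_1$ is determined by $(E,z_1,\dots,z_l)$. Thus $\varpi$ is a proper birational map from the normal variety $\tY$ onto $\mathcal X(r,n,l)$, and $\varpi_*\cO$ is the structure sheaf of the normalization.

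(3) The map $\mathcal X(r,n,l)\to\mathcal M(r,n)$ is finite. By (1) and (2), the derived direct image of $\cO_{\tY}$ on $\mathcal M(r,n)$ is $\mathcal P$. Taking $\fS_\bm$-invariants is exact. So the sheaves \eqref{bc2} have direct images $(\mathcal P\otimes\Lambda^j\mathsf R)^{\fS_\bm}$ and no higher direct images, and the Leray spectral sequence degenerates.
\end{proof}

The sheaves in (3) are direct summands of sums of copies of $\mathcal P$, so they are Cohen--Macaulay of dimension $d$. They are nonzero for $0\le j\le l$, since $\fS_l$ acts freely on a dense open subset of $\mathcal Y$. This completes the proof of the first theorem of the introduction.

\begin{corollary}
For $r\ge2$, the locus of $E\in\mathcal M(r,n)$ such that $E^{\vee\vee}/E$ has length at least $l$ has Cohen--Macaulay normalization.
\end{corollary}

\begin{proof}
The variety $\mathcal Y/\fS_l$ is normal, Cohen--Macaulay and finite onto this locus. For $r\ge2$ a general $E_1\in\mathcal M(r,k)$ is locally free. Then $\sum z_i=\sing(E)$, so the map is birational.
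\end{proof}

\section{Virtual invariants}\label{sec3}

\subsection{Localization and symmetric polynomials}

The $\mathbb T$-fixed points of $\mathcal M(r,n)$ are indexed by $r$-tuples of partitions $\boldsymbol\mu$ of total size $n$. Let $Q_{\boldsymbol\mu,\bn}$ be the restriction of $\pi_*\cO^{\rm vir}$ to $\boldsymbol\mu$, and let $N_{\boldsymbol\mu}=\Lambda_{-1}T^*_{\boldsymbol\mu}\mathcal M(r,n)$. By virtual localization, $Q_{\boldsymbol\mu,\bn}/N_{\boldsymbol\mu}$ is the sum of the contributions to $\chi^{\rm vir}$ of all nested coloured partitions with largest member $\boldsymbol\mu$. In \cite[\S3.1]{BFT} one summand $T_1T_2=(qt)^{-1}$ is added to the tangent character for each of the $N$ trace relations. With that normalization the numerator becomes
\[
P_{\boldsymbol\mu,\bn}=\frac{Q_{\boldsymbol\mu,\bn}}{(1-qt)^N}.
\]
Let $\Frob$ be the $\mathbb T$-graded Frobenius character of an $\fS_l$-module, and define
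\[
\mathcal H_{\boldsymbol\mu,l}(\mathbf x)=\sum_{i=0}^{(r-1)l}(-1)^i\Frob\Tor_i^{\mathcal M(r,n)}(\mathcal P,\C_{\boldsymbol\mu}).
\]
There are no further Tor groups, because $\mathcal P$ is Cohen--Macaulay of codimension $(r-1)l$ on a smooth variety. We use the Hall pairing and plethystic brackets.

\begin{theorem}\label{thm:mac}
For all $r$, $\bn$ and $\boldsymbol\mu$,
\[
Q_{\boldsymbol\mu,\bn}=\Big\langle\mathcal H_{\boldsymbol\mu,l},\ \prod_{i=1}^Nh_{m_i}[(1-qt)\mathbf x]\Big\rangle .
\]
In particular $Q_{\boldsymbol\mu,\bn}$ is a Laurent polynomial with integer coefficients, symmetric in $m_1,\dots,m_N$. If all $m_i$ are positive, the same is true of $P_{\boldsymbol\mu,\bn}$.

For $r=1$, the sheaf $\mathcal P$ is the bundle of $\fS_k$-invariants in the Procesi bundle, and $\mathcal H_{\mu,l}=h_k^\perp\widetilde H_\mu$. Hence $Q_{\mu,\bn}\in\mathbb Z[q,t]$. If all $m_i$ are positive, then
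\begin{equation}\label{hooks}
P_{\mu,\bn}=\sum_{0\le a_i<m_i}(-qt)^{a_1+\dots+a_N}\Big\langle\widetilde H_\mu,\ h_k\prod_{i=1}^Ns_{(m_i-a_i,1^{a_i})}\Big\rangle,
\end{equation}
and each pairing on the right lies in $\mathbb N[q,t]$.
\end{theorem}

\begin{proof}
The $\fS_m$-module $\Lambda^j\C^m$ has Frobenius character $h_{m-j}e_j$. For $m\geq1$ we have
\[
\sum_j(-u)^jh_{m-j}e_j=h_m[(1-u)\mathbf x]=(1-u)\sum_{a=0}^{m-1}(-u)^as_{(m-a,1^a)} .
\]
Restrict theorem \ref{thm:main}(3) to $\boldsymbol\mu$, take the alternating sum, and apply Frobenius reciprocity with $u=qt$. This gives the general formula and the divisibility by $(1-qt)^N$.

Let $r=1$. By \cite{Ha}, the isospectral Hilbert scheme $X_n=\mathcal X(1,n,n)$ is normal and is flat over the Hilbert scheme. The direct image of its structure sheaf is the Procesi bundle, whose fibre at $\mu$ has Frobenius character $\widetilde H_\mu$. Forgetting the last $k$ points gives a finite birational map $X_n/\fS_k\to\mathcal X(1,n,l)$, so $\mathcal Y=X_n/\fS_k$. On Frobenius characters, taking $\fS_k$-invariants is the operator $h_k^\perp$. The pairings in \eqref{hooks} are graded multiplicities of representations in the fibre of the Procesi bundle, so they lie in $\mathbb N[q,t]$.
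\end{proof}

\begin{remark}\label{rem:conj}
Conjecture 1 of \cite{BFT} is the statement $Q_{\mu,\bn}\in\mathbb Z[q,t]$. Conjecture 2 concerns the case $m_1=\dots=m_N=1$, in which \eqref{hooks} reads
\[
P_{\mu,\bn}=\big\langle\widetilde H_\mu,\ h_{n-N}h_1^N\big\rangle=\sum_{\lambda\vdash n}K_{\lambda,(n-N,1^N)}\,\widetilde K_{\lambda,\mu}(q,t).
\]
As printed, the conjecture pairs $\widetilde H_\mu$ with $h_\mu$, and this cannot hold in either normalization. For $\mu=(2)$ and $N=1$ one has $P_{\mu,\bn}=1+q$, while $\langle\widetilde H_{(2)},h_2\rangle=1$. The index of $h$ must be the type of the nesting, and the identity is one for $P_{\mu,\bn}$.
\end{remark}

\subsection{Virtual equivariant holomorphic Euler characteristic}

Let $Z_r(x)=\sum_kx^k\chi(\mathcal M(r,k),\cO)$ be the $K$-theoretic Nekrasov partition function, and let $\Exp$ be the plethystic exponential.

\begin{theorem}\label{thm:euler}
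For all $r$, $\bn$ and $j\in\mathbb Z$ there is a $\mathbb T$-equivariant isomorphism
\[
H^{-j}(\mathcal K_\bn)\simeq H^0(\mathcal M(r,k),\cO)\otimes\big(\C[(\C^2)^l]\otimes\Lambda^j\mathsf R\big)^{\fS_\bm}.
\]
Consequently, for fixed $N$,
\[
\sum_{k,m_1,\dots,m_N\ge0}\chi^{\rm vir}(\mathcal N(r,\bn))\,x_0^kx_1^{m_1}\cdots x_N^{m_N}=Z_r(x_0)\,\Exp\left(\frac{(1-qt)(x_1+\dots+x_N)}{(1-q)(1-t)}\right),
\]
where $\chi^{\rm vir}=\chi(\cO^{\rm vir})$ is taken without the factor $(1-qt)^{-N}$.
\end{theorem}

\begin{proof}
The structure sheaf of $\mathcal M(r,k)$ has no higher cohomology \cite[\S3.1]{NY}. By lemma \ref{lem:tower},
\[
R\Gamma(\tY,\cO)=H^0(\mathcal M(r,k),\cO)\otimes\C[(\C^2)^l],
\]
compatibly with the action of $\fS_l$. So the sheaves \eqref{bc2} have no higher cohomology, and the first claim follows. The direct sum over $j$ of the second tensor factors is
\[
\bigotimes_{i=1}^N\Sym^{m_i}\big(\C[\C^2]\oplus qt\,\C[\C^2][1]\big),
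\]
with symmetric powers taken in the graded sense. The graded space in brackets has Euler characteristic $(1-qt)/((1-q)(1-t))$. Summing over $k$ and the $m_i$ gives the formula; the terms with $l=0$ are $Z_r(x_0)$ by definition.
\end{proof}

For $r=1$ one has $Z_1(x_0)=\Exp\big(x_0/((1-q)(1-t))\big)$, and the generating series is the one found in \cite{Mi}.

\end{document}
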